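\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\VF}{\mathsf{VF}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\id}{\mathrm{id}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
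\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\title{Sandwiched cotorsion pairs and relative periodicity: \\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Given a cotorsion pair lying between one of the very flat type and
one of the flat type in a Grothendieck category, Positselski proved
the equivalence of ten conditions concerning its coderived category,
its contraderived category, and its periodicity properties.
 We give a short proof, in which every condition is compared with
the contractibility of certain complexes in the core of the pair.
 The argument rests on one approximation sequence for complexes, produced
by a terminal object, and on its dual.
 Deconstructibility, the Hill lemma, DG-classes of complexes, and
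adjunctions between derived categories are not used.
 As a by-product, the theorem extends to all locally presentable
abelian categories.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 The subject of this note is the main theorem of Positselski's
paper~\cite{P}, which ties periodicity properties of a cotorsion pair
to derived categories of the second kind.
 We begin with the notions that enter its statement.

\subsection{{}}
 For an exact category $\sE$, write $\Com(\sE)$ for the category of
unbounded complexes, $\Hot(\sE)$ for their homotopy category, and
$\Ac(\sE)$ for the class of acyclic complexes.
 A complex is \emph{coacyclic} (in the sense of Becker~\cite{Bec}) if
all its morphisms to complexes of injective objects are null-homotopic.
 It is \emph{contraacyclic} if the same is true of all morphisms to it
from complexes of projective objects.
 These classes are denoted by $\Ac^\bco(\sE)$ and $\Ac^\bctr(\sE)$, and
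the \emph{coderived} and \emph{contraderived} categories are
$$
 \sD^\bco(\sE)=\Hot(\sE)/\Ac^\bco(\sE), \qquad
 \sD^\bctr(\sE)=\Hot(\sE)/\Ac^\bctr(\sE).
$$
 Following~\cite[Section~7]{P}, one calls $\sE$ \emph{of the flat type}
if it has enough injectives and projectives, the functors
$\Hot(\sE^\inj)\to\sD^\bco(\sE)$ and $\Hot(\sE_\proj)\to\sD^\bctr(\sE)$
are equivalences, and $\Ac^\bco(\sE)=\Ac(\sE)=\Ac^\bctr(\sE)$.

\subsection{{}}
 Throughout, $\sK$ is a locally presentable abelian category; any
Grothendieck category is an example.
 \emph{All cotorsion pairs in\/ $\sK$ are assumed to be hereditary,
complete, and generated by a set of objects.}
 The notation $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$ means that
$\sA_1\subset\sA_2$, and hence $\sB_1\supset\sB_2$.

 A cotorsion pair $(\VF,\CA)$ is \emph{of the very flat type} if every
object of $\VF$ has finite projective dimension in~$\sK$.
 Given such a pair, we say that a pair $(\sA,\sB)\ge(\VF,\CA)$ is
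\emph{of the flat type over} $(\VF,\CA)$ if the exact category
$\sA\cap\CA$ is of the flat type.
 The pair $(\sA,\sB)$ is \emph{of the flat type} if this happens for
some $(\VF,\CA)$.
 The basic example is the pair (flat modules, cotorsion modules) over
the pair (projective modules, all modules), by the theorems of
Neeman~\cite{Neem} and of Bazzoni, Cort\'es-Izurdiaga, and
Estrada~\cite{BCE}.

\begin{thm} \label{main}
 Let $(\VF,\CA)\le(\sF,\sC)\le(\Flat,\Cot)$ be cotorsion pairs in\/
$\sK$, the first one of the very flat type and the last one of the flat
type.
 Then the inclusions induce triangulated functors
\begin{gather*}
 \sD^\bco(\VF)\overset{\iota}\longrightarrow\sD^\bco(\sF)
 \overset{\pi}\longrightarrow\sD^\bco(\Flat), \\
 \sD^\bctr(\Cot)\overset{\kappa}\longrightarrow\sD^\bctr(\sC)
 \overset{\rho}\longrightarrow\sD^\bctr(\CA),
\end{gather*}
and the following conditions are equivalent:
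\begin{enumerate}
\setcounter{enumi}{-1}
\item every complex in\/ $\sF\cap\sC$ that is acyclic in\/ $\Flat$
is contractible;
\item $(\sF,\sC)$ is of the flat type;
\item $\iota$ is an equivalence;
\item $\iota$ is essentially surjective;
\item $\pi$ is an equivalence;
\item $\Com(\sF)\cap\Ac^\bco(\Flat)\subset\Ac^\bco(\sF)$;
\item $\kappa$ is an equivalence;
\item $\kappa$ is essentially surjective;
\item $\rho$ is an equivalence;
\item $\Com(\sC)\cap\Ac^\bctr(\CA)\subset\Ac^\bctr(\sC)$;
\item both periodicity properties hold:
$$
 \Com(\sF)\cap\Ac(\Flat)=\Ac(\sF) \quad\text{and}\quad
 \Com(\sC)\cap\Ac(\sK)=\Ac(\sC).
$$
\end{enumerate}
\end{thm}

 For a Grothendieck category $\sK$, the equivalence of (1)--(10)
is~\cite[Theorem~9.9]{P}.
 Its abridged form \cite[Theorem~0.3]{P} expresses the hypothesis on
$(\Flat,\Cot)$ differently; Lemma~\ref{flat-type} below covers that
formulation as well.

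\subsection{{}}
 The only earlier proof known to us is the original one.
 It starts from four cotorsion pairs in $\Com(\sK)$.
 The completeness of two of them depends on \v S\v tov\'\i\v cek's
deconstructibility theorems~\cite{Sto}, hence on the Hill lemma for
Grothendieck categories.
 Periodicity is then analyzed through the classes $\mathsf{DG}(\sA)$ and
$\mathsf{DG}(\sB)$, and the flat type through results of~\cite{Pcosh} on
derived categories in finite homological and coresolution dimension.
 Finally, $\pi$ and~$\rho$ are shown to be Verdier quotient functors,
their adjoints are computed, and the two functors are identified with
each other.

 The proof below differs in three ways.
 First, the approximations of a complex are obtained as the terminal and
the initial object of two accessible categories
(Proposition~\ref{approx}), so no filtrations occur.
 Second, periodicity is reduced directly to the self-dual condition~(0)
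(Proposition~\ref{periodicity}), so the DG-classes are not needed.
 Third, a single comparison statement (Proposition~\ref{comparison}),
applied twice, yields all the triangulated equivalences.
 The coderived and the contraderived conditions then form two cycles of
implications passing through~(0), and there is no need to construct
adjoints or to compare $\pi$ with~$\rho$.

 Beyond elementary homological algebra, we use only the small object
argument and basic closure properties of accessible categories,
stated as Theorems~\ref{soa} and~\ref{accessible}.
 No result of~\cite{P} is used in the proof.

\subsection{{}}
 Several ideas are borrowed.
 For Grothendieck categories, the sequences of Proposition~\ref{approx}
are those of Gillespie's degreewise cotorsion pairs~\cite{Gil};
see~\cite[Section~2]{P}.
 Our construction of them adapts the method by which Garner,
K\c{e}dziorek, and Riehl~\cite[Section~2]{GKR}, following Bourke and
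Garner~\cite{BG}, lift weak factorization systems.
 Its last step imitates the proof of Wakamatsu's lemma.
 Lemma~\ref{functorial} is a functorial form of the Eklof--Trlifaj
theorem~\cite{ET}, proved along the lines of~\cite{SS,PS}.

 Lemmas~\ref{hom-test}, \ref{becker}, \ref{flat-type},
and~\ref{independence} have counterparts in~\cite{P}, and we give direct
proofs of them.
 Three steps come from that paper: the essential surjectivity argument in
Proposition~\ref{comparison} (see \cite[Theorem~8.5]{P}), the use of
contractible coresolutions in Lemma~\ref{independence}
(see \cite[Proposition~7.2]{P}), and the remark that periodicity makes
acyclic complexes in the core contractible (see \cite[Theorems~3.3
and~9.9]{P}, after~\cite{BCE}).

\Section{Preliminaries}

 Under our conventions, a cotorsion pair $(\sA,\sB)$ has the following
properties; see~\cite[Section~1]{PS}.
 Each of the two classes is the $\Ext^1$-orthogonal of the other, and
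$\sB$ is the right $\Ext^1$-orthogonal of a set $\sS\subset\sA$.
 One has $\Ext^n(\sA,\sB)=0$ for all $n\ge1$.
 Both classes are closed under extensions and direct summands,
$\sA$ is closed under coproducts and kernels of epimorphisms, and $\sB$
is closed under cokernels of monomorphisms.
 Every object is a quotient of an object of $\sA$ by an object of $\sB$,
and embeds into an object of $\sB$ with cokernel in~$\sA$.
 Monomorphisms with cokernel in $\sA$ have the left lifting property
with respect to epimorphisms with kernel
in~$\sB$ \cite[Proposition~2.3(a)]{PS}.

 An extension-closed subcategory $\sE\subset\sK$ carries the induced
exact structure.
 So $\Ac(\sE)$ consists of the complexes that are acyclic in $\sK$ and
have their cocycles in~$\sE$.

 For complexes $X$ and $Y$, let $\Hom(X,Y)$ be the total Hom complex.
 We write $X\perp Y$ if it is acyclic, that is, if all morphisms from
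$X$ to the shifts of $Y$ are null-homotopic.
 The notation extends to classes of complexes, and objects are viewed as
one-term complexes.
 We will often use the following remark and its dual.
 If $0\to X_1\to X_2\to X_3\to0$ is an exact sequence of complexes and
$\Ext^1(X_3^i,Y^j)=0$ for all $i$ and~$j$, then the sequence stays exact
after applying $\Hom({-},Y)$.

\begin{lem} \label{hom-test}
 Let $(\sA,\sB)$ be a cotorsion pair.
 A complex $X\in\Com(\sA)$ is acyclic in\/ $\sA$ if and only if
$X\perp\sB$.
 Dually, $Y\in\Com(\sB)$ is acyclic in\/ $\sB$ if and only if\/
$\sA\perp Y$.
 Consequently, if two terms of a short exact sequence in\/ $\Com(\sA)$
are acyclic in\/ $\sA$, then so is the third.
\end{lem}

\begin{proof}
 If $X\in\Ac(\sA)$, then $X\perp\sB$ because $\Ext^1(\sA,\sB)=0$.
 Conversely, let $X\perp\sB$ and put $M^n=\coker(X^{n-1}\to X^n)$.
 Then every morphism from $M^n$ to an object $B\in\sB$ factors through
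$M^n\to X^{n+1}$.
 Since $M^n$ embeds into some such $B$, the sequences
$0\to M^n\to X^{n+1}\to M^{n+1}\to0$ are exact.
 The same factorization property now gives $\Ext^1(M^{n+1},\sB)=0$,
so $M^{n+1}\in\sA$.
\end{proof}

 A functor between accessible categories is \emph{accessible} if it
preserves $\lambda$-directed colimits for some regular
cardinal~$\lambda$.
 For a set of morphisms $\cI$, let $\cI^\square$ be the class of
morphisms having the right lifting property with respect to~$\cI$.

\begin{thm}[small object argument] \label{soa}
 For any set of morphisms\/ $\cI$ in\/ $\sK$, every morphism has
a functorial factorization $r\circ l$, where $r\in\cI^\square$ and $l$
has the left lifting property with respect to\/~$\cI^\square$.
 The middle object is an accessible functor of the morphism.
\end{thm}

\begin{proof}
 See~\cite[Theorem~2.1.14]{Hov}.
 If the sources and targets of the members of $\cI$ are
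$\lambda$-presentable, each step of that construction commutes with
$\lambda$-directed colimits; cf.~\cite[Proposition~7.1]{Dug}.
\end{proof}

\begin{thm} \label{accessible}
 Let $U$, $V\colon\mathsf X\to\mathsf Y$ be accessible functors between
accessible categories. \par
\textup{(a)} The category of pairs $(X\in\mathsf X,\ s\colon UX\to VX)$
is accessible, and so is its forgetful functor to\/~$\mathsf X$. \par
\textup{(b)} The full subcategory of\/ $\mathsf X$ on which two given
natural transformations $U\to V$ agree is accessible. \par
\textup{(c)} An accessible category is complete if and only if it is
cocomplete.
\end{thm}

\begin{proof}
 See~\cite[Theorem~2.72, Lemma~2.76, and Corollary~2.47]{AR}.
\end{proof}

 We will apply this to the category of graded objects $\sK^{\mathbb Z}$
and to the slices and coslices of $\Com(\sK)$.
 All of these are locally presentable; see \cite[Corollary~1.54 and
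Proposition~1.57]{AR} and~\cite[Lemma~6.3]{PS}.

\Section{Approximation Sequences for Complexes}

 In this section we fix a cotorsion pair $(\sA,\sB)$ and pass from
approximations of objects to approximations of complexes.

\begin{lem} \label{functorial}
 There are accessible functors $P$, $E\colon\sK\to\sK$ with values in\/
$\sA$ and\/ $\sB$, respectively, a natural epimorphism
$p\colon P(M)\to M$ with kernel in\/ $\sB$, and a natural monomorphism
$e\colon M\to E(M)$ with cokernel in\/~$\sA$.
\end{lem}

\begin{proof}
 Choose a generator $G$ of $\sK$ lying in $\sA$, and a set $\sS$
generating the pair.
 Let $\cI$ consist of $0\to G$ and of the kernel inclusions of all
canonical morphisms $G^{(T)}\to S$ that are epic, where $S\in\sS$ and
$T\subset\Hom(G,S)$.
 These are monomorphisms with cokernels in $\sA$, so $\cI^\square$
contains all epimorphisms with kernels in~$\sB$.

 Conversely, any $r\in\cI^\square$ is epic, since $0\to G$ is
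in~$\cI$.
 Consider an extension $0\to\ker r\to N\to S\to0$ with $S\in\sS$, and
let $T$ be the set of morphisms $G\to S$ that lift to~$N$.
 Then $G^{(T)}\to S$ is epic, say with kernel $K$, and the extension is
a pushout of $0\to K\to G^{(T)}\to S\to0$ along some $K\to\ker r$.
 This morphism extends to $G^{(T)}$ by the lifting property of~$r$, so
the extension splits.
 Thus $\cI^\square$ is exactly the class of epimorphisms with kernels
in~$\sB$.

 Let $l$ have the left lifting property with respect to this class.
 Then $l$ is monic, because an embedding of its source into an object of
$\sB$ factors through~$l$.
 The pushout $0\to\coker l$ of~$l$ has the same lifting property, so
$\Ext^1(\coker l,\sB)=0$.
 It remains to apply Theorem~\ref{soa} to the morphisms $0\to M$ and
$M\to0$.
\end{proof}

\begin{prop} \label{approx}
 Every complex $Y$ in\/ $\sK$ fits into exact sequences of complexes
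\begin{alignat}{3}
 &0\to R\to Q\to Y\to0, &\quad& Q\in\Com(\sA),\ \ R\in\Com(\sB),
 &\quad& \Com(\sA)\perp R; \tag{P}\label{cover} \\
 &0\to Y\to J\to L\to0, && J\in\Com(\sB),\ \ L\in\Com(\sA),
 && L\perp\Com(\sB). \tag{E}\label{envelope}
\end{alignat}
\end{prop}

\begin{proof}
 Let $\sT$ be the category of triples $(X,f,s)$, where $f\colon X\to Y$
is a morphism of complexes and $s$ is a family of sections
$s^n\colon X^n\to P(X^n)$ of~$p$.
 The sections need not be compatible with the differential.
 A morphism of triples is a morphism of complexes $g$ over $Y$ with
$s'g=P(g)s$ in each degree.
 Notice that $X$ admits such a family~$s$ if and only if
$X\in\Com(\sA)$.

 Let $U\colon\Com(\sK)/Y\to\sK^{\mathbb Z}$ be the forgetful functor.
 The category $\sT$ is accessible by Theorem~\ref{accessible}(a) for
the functors $U$ and $PU$, followed by part~(b) for the equation
$ps=\id$.
 It is cocomplete: the colimit $X$ of the underlying complexes $X_i$ of
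a diagram carries the sections induced by $X_i^n\to P(X_i^n)\to P(X^n)$.
 By part~(c), $\sT$ has a terminal object $(Q,q,s)$.

 We have $Q\in\Com(\sA)$, and every morphism from a complex in $\sA$
to $Y$ factors through~$q$.
 For $A\in\sA$, let $D_n(A)$ be the complex $A\xrightarrow{\id}A$ in
degrees $n$ and $n+1$.
 Morphisms $D_n(A)\to Y$ are the same as morphisms $A\to Y^n$, so
$q$ is an epimorphism.
 Put $R=\ker q$.

 We claim that every extension of complexes $0\to R\to N\to X\to0$ with
$X\in\Com(\sA)$ splits.
 Its pushout along $R\to Q$ is an exact sequence
$0\to Q\xrightarrow{i}Q'\to X\to0$.
 Let $q'\colon Q'\to Y$ be the morphism equal to~$q$ on $Q$ and to zero
on~$N$.
 In each degree, the lifting property of~$i$ with respect to
$p\colon P(Q'^{\,n})\to Q'^{\,n}$ provides a morphism~$s'$ with
$$
 ps'=\id \quad\text{and}\quad s'i=P(i)s.
$$
 So $i$ is a morphism $(Q,q,s)\to(Q',q',s')$ in~$\sT$.
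 Its source is terminal, so it has a retraction $r\colon Q'\to Q$
over~$Y$.
 The restriction of~$r$ to $N$ lands in $R$ and splits the extension,
as claimed.

 Taking $X=D_n(A)$, we get
$\Ext^1(A,R^n)\simeq\Ext^1_{\Com(\sK)}(D_n(A),R)=0$, where
the isomorphism comes from an adjunction of exact functors.
 Hence $R\in\Com(\sB)$.
 For any $g\colon X\to R$ with $X\in\Com(\sA)$, the extension
$0\to R\to\cone(g)\to X[1]\to0$ splits, so $g$ is null-homotopic.
 This proves~\eqref{cover}.

 For~\eqref{envelope}, use the category of morphisms of complexes
$Y\to X$ equipped with retractions $E(X^n)\to X^n$ of~$e$.
 It is accessible and complete, so it has an initial object $Y\to J$ by
Theorem~\ref{accessible}.
 The three preceding paragraphs apply with the arrows reversed.
\end{proof}

 From now on, local presentability and generation by a set enter only
through Proposition~\ref{approx}, whose conclusion is self-dual.
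 We are therefore free to argue by duality.

\Section{Coderived and Contraderived Categories}

 Here we describe the coacyclic and contraacyclic complexes by
orthogonality.

 In any exact category $\sE$, the thick subcategory $\Ac^\bco(\sE)$ is
the left orthogonal of $\Hot(\sE^\inj)$.
 Hence a coacyclic complex of injectives is contractible, a complex
vanishes in $\sD^\bco(\sE)$ only if it is coacyclic, and
\begin{equation} \label{verdier}
 \Hom_{\Hot(\sE)}(X,J)\simeq\Hom_{\sD^\bco(\sE)}(X,J)
 \quad\text{for all }J\in\Com(\sE^\inj). \tag{V}
\end{equation}
 A morphism has a coacyclic cone, and so is invertible in
$\sD^\bco(\sE)$, if $\Hom({-},J)$ turns it into a quasi-isomorphism for
every such~$J$.
 This applies to any termwise admissible epimorphism with a coacyclic
kernel.

\begin{lem} \label{becker}
 Let $(\sA,\sB)$ be a cotorsion pair.
 Let\/ $\sE$ be either\/ $\sA$, or\/ $\sA\cap\sB'$ for a cotorsion pair
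$(\sA',\sB')\le(\sA,\sB)$.
 Then \par
\textup{(a)} $\sE$ has enough injectives, and\/ $\sE^\inj=\sA\cap\sB$;
\par
\textup{(b)} the functor\/ $\Hot(\sA\cap\sB)\to\sD^\bco(\sE)$ is
an equivalence; \par
\textup{(c)} a complex $X\in\Com(\sE)$ is coacyclic if and only if
$X\perp\Com(\sB)$. \par
\noindent The dual assertions hold for\/ $\sB$, and for\/ $\sA'\cap\sB$
when $(\sA',\sB')\ge(\sA,\sB)$.
\end{lem}

\begin{proof}
 The objects of $\sA\cap\sB$ are injective in~$\sE$.
 If $M\in\sE$ embeds into $B\in\sB$ with cokernel in $\sA$, then
$B\in\sA\cap\sB$ and $B/M\in\sE$.
 For injective $M$ this embedding splits.
 This proves~(a).

 Given $X\in\Com(\sE)$, take the sequence $0\to X\to J\to L\to0$
from~\eqref{envelope}.
 Then $J\in\Com(\sA\cap\sB)$, and $\Hom(J,Y)\to\Hom(X,Y)$ is
a quasi-isomorphism for every $Y\in\Com(\sB)$.
 So $X\to J$ is invertible in $\sD^\bco(\sE)$, which together
with~\eqref{verdier} proves~(b).
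 If $X$ is coacyclic, then the case $Y=J$ shows that $J$ is
contractible, and therefore $X\perp Y$ for all $Y\in\Com(\sB)$.
 The converse in~(c) follows from~(a).
\end{proof}

 Combining Lemmas~\ref{becker}(c) and~\ref{hom-test}, we obtain
\begin{equation} \label{orth}
\begin{aligned}
 \Ac^\bco(\sA)&=\{X\in\Com(\sA)\mid X\perp\Com(\sB)\}\subset\Ac(\sA), \\
 \Ac^\bctr(\sB)&=\{Y\in\Com(\sB)\mid\Com(\sA)\perp Y\}\subset\Ac(\sB).
\end{aligned} \tag{O}
\end{equation}
 In particular, $R\in\Ac^\bctr(\sB)$ in~\eqref{cover} and
$L\in\Ac^\bco(\sA)$ in~\eqref{envelope}.

\Section{Two Propositions on Nested Cotorsion Pairs}

 In this section, $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$ are arbitrary nested
cotorsion pairs.
 By~\eqref{orth}, we have $\Ac^\bco(\sA_1)\subset\Ac^\bco(\sA_2)$ and
$\Ac^\bctr(\sB_2)\subset\Ac^\bctr(\sB_1)$.
 So the inclusions induce triangulated functors
$\sD^\bco(\sA_1)\to\sD^\bco(\sA_2)$ and
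$\sD^\bctr(\sB_2)\to\sD^\bctr(\sB_1)$.

\begin{prop} \label{periodicity}
 The following conditions are equivalent: \par
\textup{(a)} every complex in\/ $\sA_1\cap\sB_1$ that is acyclic in\/
$\sA_2$ is contractible; \par
\textup{(b)} $\Com(\sA_1)\cap\Ac(\sA_2)=\Ac(\sA_1)=\Ac^\bco(\sA_1)$;
\par
\textup{(c)} $\Com(\sA_1)\cap\Ac(\sA_2)=\Ac(\sA_1)$ and\/
$\Com(\sB_1)\cap\Ac(\sK)=\Ac(\sB_1)$.
\end{prop}

\begin{proof}
 (a)~$\Longrightarrow$~(b)
 We always have
$\Ac^\bco(\sA_1)\subset\Ac(\sA_1)\subset\Com(\sA_1)\cap\Ac(\sA_2)$.
 For $X$ in the last class, take the sequence $0\to X\to J\to L\to0$
from~\eqref{envelope} for the first pair.
 Both $X$ and $L$ are acyclic in $\sA_2$, hence so is
$J\in\Com(\sA_1\cap\sB_1)$.
 By~(a), $J$ is contractible.
 As $X\simeq J$ in $\sD^\bco(\sA_1)$, the complex $X$ is coacyclic.

 (b)~$\Longrightarrow$~(c)
 Let $Y\in\Com(\sB_1)$ be acyclic in $\sK$, with cocycles~$Z^k$.
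 By Lemma~\ref{hom-test}, it suffices to lift any morphism
$f\colon A^n\to Z^n$ with $A^n\in\sA_1$ to $Y^{n-1}$.
 Choose an epimorphism $X^{n-1}\to Y^{n-1}\times_{Z^n}A^n$ with
$X^{n-1}\in\sA_1$.
 Then $X^{n-1}\to A^n$ is epic, and its kernel $A^{n-1}$ lies in
$\sA_1$ and maps to $Z^{n-1}$.
 Repeating this step, we get a complex
$$
 X=(\dotsb\to X^{n-2}\to X^{n-1}\to A^n\to0\to\dotsb)\in\Ac(\sA_1)
$$
and a morphism $X\to Y$ given by~$f$ in degree~$n$.
 By~(b) and~\eqref{orth}, this morphism is null-homotopic.
 Since $X^{n+1}=0$, the component $A^n\to Y^{n-1}$ of a null-homotopy
lifts~$f$.

 (c)~$\Longrightarrow$~(a)
 By~(c), such a complex has its cocycles in both $\sA_1$ and~$\sB_1$.
 So it is spliced from split short exact sequences.
\end{proof}

\begin{prop} \label{comparison}
 Suppose that a complex in\/ $\sA_2\cap\sB_1$ is coacyclic in\/ $\sA_2$
if and only if it is contraacyclic in\/~$\sB_1$.
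 Then both functors\/ $\sD^\bco(\sA_1)\to\sD^\bco(\sA_2)$ and\/
$\sD^\bctr(\sB_2)\to\sD^\bctr(\sB_1)$ are equivalences.
\end{prop}

\begin{proof}
 The hypothesis is self-dual, so we treat the first functor only.

 Given $Y\in\Com(\sA_2)$, take the sequence $0\to R\to Q\to Y\to0$
from~\eqref{cover} for the first pair.
 The complex $R$ has terms in $\sA_2\cap\sB_1$ and is contraacyclic in
$\sB_1$, so it is coacyclic in~$\sA_2$.
 Thus $Y$ is isomorphic to $Q\in\Com(\sA_1)$ in $\sD^\bco(\sA_2)$, and
the functor is essentially surjective.

 By Lemma~\ref{becker}(b), full faithfulness can be tested on morphisms
from $X\in\Com(\sA_1)$ to $Y\in\Com(\sA_1\cap\sB_1)$.
 Take the sequence $0\to Y\to J\to L\to0$ from~\eqref{envelope} for
the second pair.
 The complex $L$ has terms in $\sA_2\cap\sB_1$ and is coacyclic in
$\sA_2$, so it is contraacyclic in~$\sB_1$.
 Hence $X\perp L$, and $\Hom(X,Y)\to\Hom(X,J)$ is a quasi-isomorphism.
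 Applying~\eqref{verdier} on both sides, we see that the composition
$$
 \Hom_{\sD^\bco(\sA_1)}(X,Y)\longrightarrow
 \Hom_{\sD^\bco(\sA_2)}(X,Y)\longrightarrow
 \Hom_{\sD^\bco(\sA_2)}(X,J)
$$
is bijective.
 The second map is bijective because $Y\to J$ is invertible in
$\sD^\bco(\sA_2)$.
 So the first map is bijective too.
\end{proof}

\Section{Flat-Type Cotorsion Pairs}

 This section only reconciles the different forms of the definition of
the flat type.
 It is the one place where projective dimensions play a role.
 For a pair $(\VF,\CA)$ of the very flat type, the projective dimensions
of the objects of $\VF$ have a common bound~$d$, since $\VF$ is closed
under coproducts.

\begin{lem} \label{flat-type}
 Let $(\VF,\CA)\le(\sA,\sB)$, with $(\VF,\CA)$ of the very flat type.
 Then $(\sA,\sB)$ is of the flat type over $(\VF,\CA)$ if and only if,
for all $X\in\Com(\sA\cap\CA)$,
\begin{equation} \label{star}
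 X\in\Ac^\bco(\sA)\iff X\in\Ac(\sA)\iff X\in\Ac^\bctr(\CA). \tag{$*$}
\end{equation}
 The left equivalence holds for all such $X$ if and only if\/
$\Com(\sB)\cap\Ac(\sK)=\Ac(\sB)$.
 The right equivalence need only be checked for $X$ acyclic in\/~$\sK$.
\end{lem}

\begin{proof}
 Put $\sE=\sA\cap\CA$.
 By Lemma~\ref{becker} and its dual, $\sE$ is of the flat type as soon
as $\Ac^\bco(\sE)=\Ac(\sE)=\Ac^\bctr(\sE)$.
 By the same lemma, coacyclicity in $\sE$ can be tested in $\sA$, and
contraacyclicity in~$\CA$.
 Acyclicity in $\sE$ can be tested in~$\sA$: if $X\in\Com(\CA)$ is
acyclic in $\sK$ with cocycles $Z^n$, then
$\Ext^1(V,Z^n)\simeq\Ext^{d+1}(V,Z^{n-d})=0$ for all $V\in\VF$, so
$Z^n\in\CA$.
 This proves the first assertion.

 Apply Proposition~\ref{periodicity} with both pairs equal to
$(\sA,\sB)$.
 The left equivalence implies condition~(a) and follows from~(b), so it
amounts to~(c).
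 This is the second assertion.
 The third holds because, by~\eqref{orth}, both sides of the right
equivalence force $X$ to be acyclic in~$\sK$.
\end{proof}

 In view of~\eqref{orth}, for the pair $(\Flat,\Cot)$ the right and
the left equivalences are thus the assumptions (iv) and~(v)
of~\cite[Theorem~0.3]{P}, respectively.

\begin{lem} \label{independence}
 A cotorsion pair $(\sA,\sB)$ of the flat type is of the flat type over
every pair $(\VF,\CA)\le(\sA,\sB)$ of the very flat type.
\end{lem}

\begin{proof}
 Let $(\sA,\sB)$ be of the flat type over $(\VF',\CA')$, and let $d$
bound the projective dimensions in both $\VF$ and~$\VF'$.
 By Lemma~\ref{flat-type}, the left equivalence in~\eqref{star} does not
depend on the auxiliary pair.
 So we must show that $X\in\Com(\sA\cap\CA)$ is acyclic in $\sA$ if and
only if $\Com(\VF)\perp X$.

 Embed each $X^n$ into an object $B^n\in\sA\cap\sB$ with cokernel
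in~$\sA$.
 This embeds $X$ into the contractible complex with terms
$B^n\oplus B^{n+1}$, and the cokernel is again a complex in
$\sA\cap\CA$.
 Replacing $X$ by this cokernel affects neither of the two properties in
question.
 After $d$ replacements the terms lie in $\CA'$, by dimension shifting.
 So we may assume that $X\in\Com(\sA\cap\CA\cap\CA')$.
 Now $X$ is acyclic in $\sA$ if and only if $\Com(\VF')\perp X$, and it
remains to prove that
$$
 \Com(\VF')\perp X\iff\Com(\VF)\perp X.
$$

 Suppose that $\Com(\VF')\perp X$, and let $V_0\in\Com(\VF)$.
 Choose exact sequences $0\to V_{i+1}\to Q_i\to V_i\to0$ with
$Q_i\in\Com(\VF')$.
 Then $\Ext^1(V_i^n,M)\simeq\Ext^{i+1}(V_0^n,M)$ for all $M\in\CA'$.
 For $i=d$ this gives $V_d\in\Com(\VF')$, so $V_d\perp X$.
 For $M=X^m\in\CA\cap\CA'$ it shows that $\Hom({-},X)$ keeps all these
sequences exact.
 Since $Q_i\perp X$, descending induction yields $V_0\perp X$.
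 The same argument, with $\VF$ and $\VF'$ interchanged, proves
the converse.
\end{proof}

\Section{The Sandwiched Cotorsion Pair}

 We now assemble the two propositions on nested pairs.

\begin{proof}[Proof of Theorem~\ref{main}]
 By Lemmas~\ref{flat-type} and~\ref{independence}, for all
$X\in\Com(\Flat\cap\CA)$,
\begin{equation} \label{hyp}
 X\in\Ac^\bco(\Flat)\iff X\in\Ac(\Flat)\iff X\in\Ac^\bctr(\CA).
 \tag{$**$}
\end{equation}
 Hence the compositions $\pi\iota$ and $\rho\kappa$ are equivalences, by
Proposition~\ref{comparison}.
 This gives (2)\,$\Leftrightarrow$\,(4) and (6)\,$\Leftrightarrow$\,(8).
 The implications (2)\,$\Rightarrow$\,(3) and (6)\,$\Rightarrow$\,(7)
are trivial.

 (0)~$\Longleftrightarrow$~(10)
 This is Proposition~\ref{periodicity} for $(\sF,\sC)\le(\Flat,\Cot)$.

 (0)~$\Longrightarrow$~(1)
 Let $X\in\Com(\sF\cap\CA)$.
 By Proposition~\ref{periodicity}(b) and~\eqref{hyp},
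$$
 X\in\Ac^\bco(\sF)\iff X\in\Ac(\sF)\iff X\in\Ac(\Flat)\iff
 X\in\Ac^\bctr(\CA).
$$
 So Lemma~\ref{flat-type} applies.

 (1)~$\Longrightarrow$~(2) and~(8)
 By Lemmas~\ref{flat-type} and~\ref{independence}, the pairs
$(\VF,\CA)\le(\sF,\sC)$ satisfy the hypothesis of
Proposition~\ref{comparison}.

 (3)~$\Longrightarrow$~(5)
 Let $X\in\Com(\sF)$ be coacyclic in $\Flat$, and write
$X\simeq\iota(V)$.
 Then $\pi\iota(V)=0$, so $V=0$.
 Thus $X=0$ in $\sD^\bco(\sF)$.

 (7)~$\Longrightarrow$~(9)
 Argue in the same way with $\kappa$ and~$\rho$.

 (5) or (9)~$\Longrightarrow$~(0)
 Let $X\in\Com(\sF\cap\sC)$ be acyclic in $\Flat$.
 By~\eqref{hyp}, it is coacyclic in $\Flat$ and contraacyclic in~$\CA$.
 So it is coacyclic in $\sF$ under~(5), and contraacyclic in $\sC$
under~(9).
 In either case $X\perp X$ by~\eqref{orth}, and $X$ is contractible.
\end{proof}

\begin{rem}
 The passage to locally presentable abelian categories covers new cases.
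 Let $\mathfrak R$ be a complete, separated topological ring whose
topology has a countable base of open two-sided ideals.
 The abelian category of left $\mathfrak R$-contramodules is locally
presentable with enough projectives, but usually not Grothendieck.
 By the results collected in~\cite[Example~8.12]{P}, its flat cotorsion
pair is, in our terminology, of the flat type over its projective one.
 So Theorem~\ref{main} applies to every cotorsion pair between these two.
\end{rem}

\end{document}
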